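\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Products of regular semisimple classes]{Products of two regular semisimple classes in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

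\begin{abstract}
Let $G$ be one of $\SL_n(q)$, $\SU_n(q)$ $(n\ge3)$, $\Sp_n(q)$ $(n\ge6)$, $\SO^\eps_n(q)$ $(n\ge7)$, and let $g,h\in G$ be regular semisimple with $gh\in[G,G]$. With finitely many exceptions $G$, every element of $[G,G]$ of support at least $2$ is a conjugate of $g$ times a conjugate of $h$. The bound $2$ is optimal, and we determine the product of the two classes completely. Larsen, Taylor and Tiep had treated the case $h=g$, with a bound depending on the number of irreducible factors of the characteristic polynomial. The proofs use rank one perturbations and Kloosterman sums for small support, and the Frobenius formula otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to a conjecture of Thompson, every finite non-abelian simple group is the square of one of its conjugacy classes. Larsen and Tiep \cite{LT2} proved this for all large groups, and Liao, Wang and Zhang \cite{LWZ} have announced a proof for the rest. These proofs use carefully chosen classes. We ask what is covered by two \emph{arbitrary} regular semisimple classes of a classical group.

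Throughout, $n$ is the dimension of the natural module $V$, and $G$ is one of
\begin{equation}\label{list}
\SL_n(q),\ \SU_n(q)\ \ (n\ge3),\qquad \Sp_n(q)\ \ (n\ge6),\qquad \SO_n^\eps(q)\ \ (n\ge7).
\end{equation}
For even $q$ we take $\SO=\Omega$ and assume that $n$ is even, since the odd-dimensional groups are then isomorphic to symplectic ones. The \emph{support} $\supp(x)$ is the smallest rank of $x-\lambda$ for $\lambda\in\overline{\FF}_q$.

Larsen, Taylor and Tiep \cite[Theorem 1.1]{LTT} considered regular semisimple $g\in G$ whose characteristic polynomial has $k$ distinct irreducible factors, of distinct degrees for $\Sp$ and $\SO$. They showed that $g^G\cdot g^G$ contains each $x\in[G,G]$ of support at least a constant $B(k)$. Our main result drops these hypotheses, allows two different classes, and replaces $B(k)$ by $2$.

\begin{thm}\label{main1}
The following holds for all but finitely many of the groups $G$ in \eqref{list}. If $g,h\in G$ are regular semisimple and $gh\in[G,G]$, then $g^G\cdot h^G$ contains every $x\in[G,G]$ with $\supp(x)\ge2$.
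\end{thm}

The exceptional groups have bounded dimension, so there is an absolute constant $B$ such that the conclusion holds for \emph{every} $G$ when $\supp(x)\ge B$. We can also decide the elements of support at most $1$.

\begin{thm}\label{main2}
Let $G,g,h$ be as in Theorem~\ref{main1}, with $G$ not among the exceptions. An element $x\in[G,G]$ lies outside $g^G\cdot h^G$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $x$ is central and $h$ is not conjugate to $xg^{-1}$.
\item[(ii)] $G$ is not orthogonal, $x$ is a central element $z$ times a transvection, $h$ is conjugate to $zg^{-1}$, and $g$ lies in no proper parabolic subgroup.
\end{enumerate}
\end{thm}

Taking $h=g$ irreducible in $\Sp_n(q)$ shows that the bound $2$ is optimal, even for $k=1$. Some restriction on the dimension is also needed: the same example works in $\Sp_4(2^f)$, where a graph automorphism carries transvections to elements of support $2$. Theorem~\ref{main2} implies that in all large groups $\mathrm{P}\Omega_n^\eps(q)$ with $n\ge7$, \emph{every} real regular semisimple class satisfies Thompson's conjecture. For the other types the same is true of those that meet a proper parabolic subgroup.

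We have not made the finite set of exceptions explicit, and we do not know whether it is empty. For small support, however, there are no exceptions.

\begin{thm}\label{main3}
Let $G$ be any group in \eqref{list}, and let $g,h\in G$ be regular semisimple with $gh\in[G,G]$. Then $g^G\cdot h^G$ contains every $x\in[G,G]$ with $2\le\supp(x)\le n/4-3$.
\end{thm}

For semisimple $x$, results of this kind go back to Gow \cite{Go}; see also \cite[Lemma 5.1]{GT}. Split classes are treated by Ellers and Gordeev \cite{EG}. In the linear case much is known: after work of Lev \cite{Le} and B\"unger--Nielsen \cite{BN}, Nielsen covered all non-scalar elements when one of the two characteristic polynomials has two coprime factors, apart from a small case. He has a similar theorem for strictly hyperbolic symplectic classes (both are quoted in \cite[\S2.3]{LWZ}). The case of $\SL_p(q)$ with $p$ prime and $h=g$ of order $(q^p-1)/(q-1)$ is \cite[Theorem 10.7]{LTT}.

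The closest result to ours is due to Sheinfeld \cite{Sh}. For large $n$ he shows that $CC^{-1}$ contains all elements of support $\ne1$ if $C$ is a cyclic primary class of $\mathrm{PGL}_n(q)$, or any large class of $\SL_n(2)$. He attributes the obstruction (ii) for $\SL_n$ to Uhlig. Thus the main novelty here concerns the unitary, symplectic and orthogonal groups, and pairs of unrelated irreducible classes in $\SL_n(q)$.

By the Frobenius formula,
\begin{equation}\label{frob}
\#\{(y_1,y_2)\in G^2\mid g^{y_1}h^{y_2}=x\}=\abs{G}\sum_{\chi\in\Irr(G)}\frac{\chi(g)\chi(h)\chi(x^{-1})}{\chi(1)}.
\end{equation}
For large $n$ and $\supp(x)\ge n/5$, the bounds of \cite{GLT,LT1} show that the linear characters dominate this sum; arguments of this kind appear in \cite{LT1,LTT,Sh}. For small support we abandon \eqref{frob}. We write $x$ as a product of elements of rank one, and pass from $g^{-1}$ to $h$ one factor at a time. Each step is a form of Levelt's theorem on hypergeometric groups, see \cite{BH}. The intermediate elements are chosen to commute with a large cyclic torus, and Weil's bound shows that this torus can move each new factor into the right position relative to the earlier ones. When $n$ is bounded and $q$ is large, we apply \eqref{frob} over an extension field that splits $g$ and $h$, and descend by the Lang--Weil estimate.

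\section{Isometries}

\subsection{Notation}
Write $V=\FF^n$, where $\FF=\FF_{q^2}$ and $\bar\lambda=\lambda^q$ in the unitary case, and $\FF=\FF_q$ and $\bar\lambda=\lambda$ otherwise. Outside the linear case $V$ has a non-degenerate form, linear in the first variable, with $\form wv=\eps\overline{\form vw}$. From now on $\eps=-1$ in the symplectic case and $\eps=1$ otherwise. In the orthogonal case the form is the polar form of a quadratic form $Q$. We let $I$ be the full isometry group and put $\tilde V=V$.

In the linear case we let $I=\GL(V)$ act on $\tilde V=V\oplus V^*$, preserving the symmetric form given by the natural pairing. Witt's lemma then applies to subspaces $A\oplus A'$ with $A\le V$, $A'\le V^*$, and to maps respecting the two summands.

Let $I^\circ=\SO(V)$ in the orthogonal case and $I^\circ=I$ otherwise. Elements of $I\smallsetminus I^\circ$ are called \emph{odd}. Define a homomorphism $\nu$ from $I$ to an abelian group as follows. It is the determinant in the linear and unitary cases, is trivial in the symplectic case, and is the pair (Dickson invariant, spinor norm) in the orthogonal case. The spinor norm is trivial for even $q$. Every maximal torus of $I^\circ$ maps onto $\nu(I^\circ)$. Hence a regular semisimple element has the same conjugates under $I^\circ$, $G$ and $\ker\nu$.

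For $y\in I$ let $P_y$ be its characteristic polynomial on $V$. The \emph{rank} of $y$ means the rank of $y-1$ on $V$. Put $U(y)=(y-1)\tilde V$, so that $U(y)^\perp$ is the fixed space of $y$.

\subsection{Elements of rank one}
Outside the linear case, call $(u,d)\in V\times\FF$ \emph{admissible} if $d+\eps\bar d=\form uu$, and moreover $d=Q(u)$ in the orthogonal case. For $d\ne0$ it defines an isometry
$$r_{u,d}(v)=v-d^{-1}\form vu u,\qquad \det r_{u,d}=-\eps\bar d/d\quad(u\ne0).$$
In the linear case, call $(u,d)$ admissible if $u=(u_+,u_-)\in\tilde V$ and $d=1-u_-(u_+)\neq 0$, and put $r_{u,d}(v)=v-u_-(v)u_+$. Then $\det r_{u,d}=d$.

In the symplectic and orthogonal cases we call $x\in I$ \emph{alternating} if $\form v{(x-1)v}=0$ for all $v$. Such an element has even rank. The next lemma is classical.

\begin{lem}\label{factor}
If $x\in I$ has rank $s\ge1$ and is not alternating, then $x=ry$, where $r=r_{u,d}$ has rank $1$, $y$ has rank $s-1$, and $U(x)=U(r)\oplus U(y)$.
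\end{lem}

\begin{proof}
Outside the linear case, choose $v$ such that $u=(1-x)v$ satisfies $d:=\form vu\ne0$. This is possible in the unitary case because a Hermitian-type sesquilinear form vanishing on the diagonal is zero. Expanding $\form uu$ and $Q(u)$ shows that $(u,d)$ is admissible. In the linear case choose $v\ne xv$, put $u_+=(1-x)v$, and take $u_-$ vanishing on $\ker(x-1)$ with $u_-(v)=1$ and $u_-(xv)\ne0$. In all cases $r$ agrees with $x$ on $\ker(x-1)+\FF v$, so $y=r^{-1}x$ has rank at most $s-1$. Now use $U(x)\subseteq U(r)+U(y)$.
\end{proof}

\begin{lem}\label{witt}
Let $y\in I$, and let $r=r_{u,d}$ and $r'=r_{u',d}$ have rank $1$. Suppose that $U(r)\cap U(y)=U(r')\cap U(y)=0$ and $\form uw=\form{u'}w$ for all $w\in U(y)$. Then $ry$ and $r'y$ are conjugate in $I$.
\end{lem}

\begin{proof}
By Witt's lemma some $z\in I$ fixes $U(y)$ pointwise and sends $u$ to $u'$. Then $(z-1)(y-1)=0$. Also $U(z)\subseteq U(y)^\perp$, so $(y-1)(z-1)=0$. Thus $z$ commutes with $y$, and $zrz^{-1}=r'$.
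\end{proof}

\subsection{Regular and special elements}
Call $a\in I$ \emph{regular} if it is a scalar in $I$ times a regular semisimple element of $I^\circ$. Then $P_a$ is squarefree, except that in the orthogonal case $\pm1$ may be double roots. In the orthogonal case with $n$ odd, $\det a$ is a simple root, and $-\det a$ has multiplicity $0$ or $2$. With $n$ even, both multiplicities are $0$ or $2$.

For $\phi\in\FF(t)$ put $\phi^*(t)=\bar\phi(1/t)$, where the bar acts on coefficients. For a monic irreducible $f\ne t$, let $f^\vee$ be the monic polynomial whose roots are the zeros of $f^*$.

Outside the linear case, $c\in I$ is \emph{special} if there is a $c$-stable decomposition $\tilde V=(E\oplus E')\perp V_0$ with the following properties.
\begin{itemize}
\item $E$ and $E'$ are totally singular, and the characteristic polynomial $f$ of $c$ on $E$ is irreducible, of degree $m>2$, with $f\ne f^\vee$.
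\item Either $V_0$ is anisotropic (possibly zero) and $c$ is trivial on it, or $V$ is orthogonal, $\dim V_0\in\{1,2\}$, and $c$ is a reflection on $V_0$.
\end{itemize}
In the linear case \emph{special} means that $f=P_c$ is irreducible, and we put $E=V$, $E'=V^*$, $V_0=0$. We always have $m\ge(n-2)/2$. Special elements are regular, except for the odd ones when $n$ is even.

We write $V_0(c)$ for $V_0$. The algebra $K=\FF[c|_E]$ is a field of degree $m$ over $\FF$. Letting $K^\times$ act naturally on $E$, dually on $E'$ and trivially on $V_0$, we obtain a subgroup $T(c)\le I^\circ$ which commutes with $c$. We say that $c$ is \emph{coprime to} $b\in I$ if $f\nmid P_b$. Outside the linear case this gives $f^\vee\nmid P_b$ too. For two special elements the relation is symmetric.

\begin{lem}\label{exist}
Let $n\ge18$, and let $R\neq0$ be a polynomial of degree at most $2n+4$. Every element of $\nu(I)$ equals $\nu(c)$ for some special $c$ with $f\nmid R$.
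\end{lem}

\begin{proof}
Fix the decomposition and the action on $V_0$ according to the required Dickson invariant, and let the action on $E$ be $\tau\in K^\times$. Here $m\ge8$. As $\nu(K^\times)=\nu(I^\circ)$ has order less than $\abs\FF$, at least $\abs\FF^{m-1}$ elements $\tau$ give the required value of $\nu$. At most $2\abs\FF^{m/2}$ lie in intermediate fields other than $K$. If $\tau$ generates $K$ and $f=f^\vee$, then $\tau$ is inverted by an automorphism of $K$ of order $2$, which happens for at most $\abs\FF^{m/2}+1$ elements. At most $4m+8$ are roots of $R$. Finally, $3\abs\FF^{m/2}+4m+9<\abs\FF^{m-1}$ for $m\ge8$.
\end{proof}

\begin{lem}\label{conj}
Let $b\in I$ be regular or special, and let $b'\in I$ satisfy $P_{b'}=P_b$. If $\nu(b')=\nu(b)$, then $b'$ is $I$-conjugate to $b$. In the orthogonal case, the condition on $\nu$ is automatic if $n$ is odd and $P_b$ does not vanish at both $1$ and $-1$. If $b$ is odd or $n$ is odd, then $b^I=b^{I^\circ}$.
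\end{lem}

\begin{proof}
By \cite{Wa}, an isometry with squarefree characteristic polynomial (prime to $t^2-1$ in the orthogonal case) is determined by that polynomial, together with the space on which it acts. It remains to consider the generalized eigenspaces $V_{\pm1}$ in the orthogonal case. They have dimension at most $2$, and their sum is determined by Witt cancellation.

For odd $q$, $b$ is scalar on each of them. If both are non-zero, the spinor norm determines the discriminant of $V_{-1}$, and hence both spaces. For even $q$, $b$ is trivial or a reflection on $V_1$ according to its Dickson invariant, and all reflections of a plane are conjugate. For the last statement, $b$ or $-1$ is an odd element centralizing $b$.
\end{proof}

\begin{lem}\label{components}
Let $c$ be special, and let $r\in I$ have rank $1$, say $r=r_{u,d}$. If $c$ is coprime to $rc$, then $u$ has non-zero components in both $E$ and $E'$.
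\end{lem}

\begin{proof}
This is clear in the linear case. Otherwise, if one component vanishes then $u$ is orthogonal to $E$ or to $E'$. So $rc$ agrees with $c$ on that subspace, and $f$ or $f^\vee$ divides $P_{rc}$.
\end{proof}

\section{Rank one perturbations}

Outside the linear case, for $a\in I$ and $u\in V$ put
$$\psi_u(t)=\form{a(t-a)^{-1}u}{u}=\sum_{i\ge1}\form{a^iu}{u}t^{-i}.$$
If $(u,d)$ is admissible and $d\ne0$, the determinant formula for a rank one perturbation gives
\begin{equation}\label{det}
d\,P_{r_{u,d}a}/P_a=d+\psi_u.
\end{equation}
One checks that $\psi_u^*=-\eps(\form uu+\psi_u)$. So for every admissible pair, $\phi=d+\psi_u$ satisfies $\phi^*=-\eps\phi$. We also note that
\begin{equation}\label{recip}
P_a^*=(-t)^{-n}P_a/\det a.
\end{equation}

\begin{lem}\label{partial}
Assume that we are not in the linear case, and let $a$ be regular. Let $\phi\in\FF(t)$ be finite at $\infty$, with $P_a\phi\in\FF[t]$ and $\phi^*=-\eps\phi$. In the orthogonal case with $q$ even, assume that $(t-1)^2$ divides $P_a\phi$.

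Then $\phi=d+\psi_u$ for an admissible pair $(u,d)$, with one exception. If $V$ is orthogonal, $n$ is odd and $\phi$ has a pole at $\det a$, then this holds either for $\phi$ or for its product with any given non-square.
\end{lem}

\begin{proof}
(a) The function $\psi_u$ is additive over $a$-stable orthogonal decompositions, so we match the poles of $\phi$ one summand at a time. Let $R$ be a factor of $P_a$ which is either irreducible with $R=R^\vee$, or equal to $ff^\vee$ with $f\neq f^\vee$ irreducible. In the orthogonal case assume that $R\ne t\pm1$. Then $\ker R(a)$ is non-degenerate and free of rank one over $A=\FF[t]/(R)$, say with generator $u_0$. The algebra $A$ is a quadratic \'etale extension of the field $A^+$ of $*$-invariants, so $\alpha\mapsto\alpha\alpha^*$ maps $A$ onto $A^+$.

Choose $d_0$ with $(u_0,d_0)$ admissible. By non-degeneracy $\phi_0=d_0+\psi_{u_0}$ has a simple pole at every root of $R$. Thus $\phi/\phi_0$ has an image in $A$. This image is $*$-invariant, so it equals $\alpha\alpha^*$ for some $\alpha$. Replacing $u_0$ by $\alpha(a)u_0$ multiplies the residue at each root $\xi$ of $R$ by $(\alpha\alpha^*)(\xi)$. Hence $\psi_{\alpha(a)u_0}$ has the same principal parts as $\phi$ at the roots of $R$.

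(b) Suppose that $V$ is orthogonal, $q$ is odd, and $\delta=\pm1$ is an eigenvalue. Since $\phi(1/t)=-\phi(t)$, the order of $\phi$ at $\delta$ is odd, so any pole there is simple. An eigenvector $u$ has $\psi_u=2\delta Q(u)/(t-\delta)$. On a plane $Q$ takes all values. On a line it takes the value $0$ and one square class, which accounts for the exception. For even $q$, the hypothesis shows that $\phi$ has no pole at $1$.

(c) We have found an admissible pair such that $\gamma=\phi-d-\psi_u$ is constant, and $\bar\gamma=-\eps\gamma$. In the unitary and symplectic cases $(u,d+\gamma)$ is again admissible. In the orthogonal case with $q$ odd, $\gamma=0$.

Let $V$ be orthogonal with $q$ even. If $P_a(1)=0$, we add to $u$ a fixed vector $u_1$ of $a$ with $Q(u_1)=\gamma$, noting that $\psi_{u_1}=0$. If $P_a(1)\ne0$, then $\phi(1)=0$. Writing $u=(1-a)v$, we get $Q(u)=\form vu$ and $\psi_u(1)=\form{av}u=-Q(u)$. So $\gamma=0$.
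\end{proof}

\begin{prop}\label{join}
Let $r=r_{u_0,d}$ have rank $1$. Suppose that each of $a,b\in I$ is regular or special, that $\nu(b)=\nu(r)\nu(a)$, and that $P_a\ne P_b$. Then there is an element $r_{u,d}$ of rank $1$, with the same $d$, such that $r_{u,d}\,a\in b^{I^\circ}$.
\end{prop}

\begin{proof}
In the linear case $P_{r_{u,d}a}/P_a=1+u_-(a(t-a)^{-1}u_+)$. Take $u_+$ to be a cyclic vector for $a$. Then $u_-\mapsto P_a\cdot u_-(a(t-a)^{-1}u_+)$ is a linear injection, hence a bijection, from $V^*$ to the polynomials of degree less than $n$. So we can obtain $P_b$, and the resulting element has determinant $d$.

In the other cases we may assume that $a$ is regular. Indeed, if it is not, then $V$ is orthogonal, $b$ is regular, and we can interchange $a$ and $b$ because reflections are involutions. By \eqref{recip} and the value of $\det r$, the function $\phi=dP_b/P_a$ satisfies $\phi^*=-\eps\phi$. In the orthogonal case with $q$ even, $b$ is odd and special, so $(t-1)^2\mid P_b$.

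Lemma~\ref{partial} and \eqref{det} now give an admissible $(u,d')$ with $P_{r_{u,d'}a}=P_b$, and $u\ne0$ since $P_a\ne P_b$. Outside the exceptional case of that lemma, $d'=\phi(\infty)=d$. In the exceptional case $P_b(\det a)\ne0$, so $\nu(r_{u,d'}a)=\nu(b)$ by Lemma~\ref{conj}. Then $d'/d$ is a square, so again $d'=d$. Thus $\nu(r_{u,d}a)=\nu(b)$, and Lemma~\ref{conj} applies.
\end{proof}

\section{Orbits of a cyclic torus}

\begin{lem}\label{kloos}
Let $c$ be special. Let $U\le\tilde V$ be a subspace of dimension $k$ with $U\cap V_0(c)=0$, and assume that $m\ge2k+6$. Let $\ell:U\to\FF$ be conjugate-linear, let $u\in\tilde V$ have non-zero components in $E$ and $E'$, and let $Z\le\tilde V$ have dimension at most $3$. Then some $\tau\in T(c)$ satisfies
$$\form{\tau u}w=\ell(w)\ \text{ for all }w\in U,\qquad \tau Z\cap U=0.$$
\end{lem}

\begin{proof}
Fix a non-trivial additive character $\Psi$ of $\FF$. The number of $\tau$ satisfying the first condition is
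$$N=\abs\FF^{-k}\sum_{w\in U}\Psi(-\ell(w))\sum_{\tau\in K^\times}\Psi(\form{\tau u}w).$$
Using subscripts for components, we have
$$\form{\tau u}w=\form{\tau u_E}{w_{E'}}+\form{u_{E'}}{\tau^{-1}w_E}+\form{u_0}{w_0}.$$
So the inner sum is a root of unity times $\sum_\tau\Psi_1(\tau)\Psi_2(\tau^{-1})$, for additive characters $\Psi_1,\Psi_2$ of $K$. If $w\ne0$, then $w_E$ or $w_{E'}$ is non-zero. As $E$ is a line over $K$ and $u_E,u_{E'}\ne0$, the characters are not both trivial. Weil's bound for Kloosterman sums \cite{We} bounds the inner sum by $2\abs K^{1/2}$, whence
$$N\ge\abs\FF^{m-k}-1-2\abs\FF^{m/2}.$$

A non-zero vector of $Z\cap V_0$ is fixed by $T(c)$ and lies outside $U$. On vectors outside $V_0$ the group $T(c)$ acts freely. So at most $\abs Z\abs U\le\abs\FF^{k+3}$ elements $\tau$ violate the second condition. Both $m/2$ and $k+3$ are at most $m-k-3$, so at least $\frac58\abs\FF^{m-k}-1>0$ elements remain.
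\end{proof}

\section{Elements of small support}

\subsection{Alternating elements}
These have no factorization as in Lemma~\ref{factor}, so we treat them first. If $x$ is alternating and $V$ is orthogonal, then $Q((1-x)v)=\form v{(1-x)v}=0$, so $U(x)$ is totally singular. If $V$ is symplectic, polarization gives $x^2=1$, so for even $q$ the space $U(x)$ is totally isotropic. In these two situations $x$ is determined by $U(x)$ and a non-degenerate alternating form on $V/U(x)^\perp$. Hence alternating elements of equal rank are $I$-conjugate, by Witt's lemma. They lie in the unipotent radical of a parabolic subgroup, so $\nu(x)=1$.

\begin{prop}\label{alt}
Let $x$ be alternating of rank $s$, where $2\le s\le n/4-3$. Let $a,b\in I^\circ$ be regular with $\nu(a)=\nu(b)$. Then $x'a\in b^{I^\circ}$ for some $I$-conjugate $x'$ of $x$.
\end{prop}

\begin{proof}
(a) In $\Sp_n(q)$ with $q$ odd, $x$ is a non-central semisimple element. By Gow's theorem in the form \cite[Lemma 5.1]{GT}, such an element lies in the product of any two regular semisimple classes, and we are done. So assume that $V$ is orthogonal, or symplectic with $q$ even. The form is then symmetric.

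Fix singular vectors $e,e'$ with $\form e{e'}=1$, and let $W=\{e,e'\}^\perp$. For $v\in W$ and $z\in\FF$, with $z=Q(v)$ in the orthogonal case, define $\eta(v,z)\in\ker\nu$ by
$$\eta(v,z)(w)=w+\form wev-\form wve-z\form wee.$$
Then $\eta(v,z)\eta(v',z')=\eta(v+v',z+z'+\form v{v'})$. Every element of $I$ fixing $e$ has the form $\eta(v,z)c_1$ with $c_1\in I(W)$. For $\kappa\in\FF^\times$ let $\rho_\kappa$ be the involution which is trivial on $W$ and sends $e$ to $\kappa e'$. In the orthogonal case it is the reflection in a vector with $Q=-\kappa$.

By Lemma~\ref{exist}, choose a special $c\in I(W)$ with $f\nmid P_aP_b$, odd in the orthogonal case. Choose $\kappa$ with $\nu(\rho_\kappa)=\nu(a)\nu(c)^{-1}$.

(b) We claim that $a$ is $I^\circ$-conjugate to some $\eta(v,z)\rho_\kappa c$, where $v$ has non-zero components in $E$ and $E'$.

By \eqref{recip}, Lemma~\ref{partial} applies to $\kappa tP_c/P_a$, which vanishes at $\infty$. It gives a singular vector $e_1$ with $\psi_{e_1}=\kappa'tP_c/P_a$. Here $\kappa'=\kappa$, except that for odd $n$ the ratio $\kappa'/\kappa$ might be a non-square. Expanding at $\infty$ gives $\form{ae_1}{e_1}=\kappa'$. So $(e_1,\kappa'^{-1}a^{-1}e_1)$ is a hyperbolic pair, and after conjugating $a$ in $I^\circ$ we may assume that it is $(e,e')$. Then $a\rho_{\kappa'}$ fixes $e$, so $a=\eta(v,z)\rho_{\kappa'}c_1$ with $c_1\in I(W)$.

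Now $\psi_e=t\form{(t-a)^{-1}e}e$. By Cramer's rule, $P_a\form{(t-a)^{-1}e}e$ is, up to sign, the determinant of $t-a:\FF e\oplus W\to V/\FF e$. This map is block triangular, with blocks $-\kappa'$ and $t-c_1$. Hence $P_{c_1}=P_c$.

If $n$ is odd, then $P_c(1)\ne0$, so $\nu(c_1)=\nu(c)$ by Lemma~\ref{conj}, and this forces $\kappa'=\kappa$. So in all cases $\kappa'=\kappa$ and $\nu(c_1)=\nu(c)$. By Lemma~\ref{conj} we may conjugate by $I^\circ(W)$ to get $c_1=c$. If a component of $v$ vanished, then $a$ would agree with $c$ on $E$ or on $E'$, contrary to $f\nmid P_a$. The claim follows, and we take $a=\eta(v,z)\rho_\kappa c$.

(c) Let $y\in I(W)$ be alternating of rank $s-2$ with $U(y)\subseteq E$. It is trivial on $E\oplus V_0(c)$ and on $(E\oplus E')/E$. So $yc$ has the same characteristic polynomial and the same value of $\nu$ as $c$. It is therefore special, and $V_0(yc)=V_0(c)$.

Applying (b) to $b$ and $yc$, we find that $b^{I^\circ}$ contains $\eta(v',z')\rho_\kappa yc$, where $v'$ satisfies the hypothesis of Lemma~\ref{kloos} for $yc$. It then contains $b_\tau=\eta(\tau v',z')\rho_\kappa yc$ for all $\tau\in T(yc)$. We compute
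$$b_\tau a^{-1}=\eta(w,\zeta)\,y,\qquad w=\tau v'-yv,\qquad \zeta=z'-z+\form vv-\form{\tau v'}{yv}.$$

Since $yv\notin E\oplus V_0(c)$, the space $U=U(y)\oplus\FF yv$ has dimension $k=s-1$ and meets $V_0(c)$ trivially. Also $m\ge(n-4)/2\ge2k+6$. By Lemma~\ref{kloos} with $Z=\FF v'$, we can choose $\tau$ such that $w\perp U(y)$, $\zeta=0$ and $\tau v'\notin U$. Then $w\notin U(y)$, and
$$b_\tau a^{-1}-1=(\eta(w,0)-1)+(y-1).$$
The first summand is $w_1\mapsto\form{w_1}ew-\form{w_1}we$, and $e,w$ are independent modulo $U(y)$. So $b_\tau a^{-1}$ is alternating of rank $s$, and hence conjugate to $x$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{induct}
Let $x\in I$ have rank $s$, where $1\le s\le n/4-3$. Let $a\in I^\circ$ be regular, and let $b\in I$ be regular or special with $\nu(b)=\nu(x)\nu(a)$. If $s=1$, assume that $b$ is special and coprime to $a$. Then $x'a\in b^{I^\circ}$ for some $I$-conjugate $x'$ of $x$. If $b$ is special, we can also arrange that $U(x')\cap V_0(x'a)=0$.
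\end{prop}

\begin{proof}
We use induction on $s$. For $s=1$, use Proposition~\ref{join} and Lemma~\ref{witt} with $y=1$. The last assertion follows from Lemma~\ref{components}, applied to $x'a$ and $x'^{-1}$.

If $x$ is alternating, then $\nu(b)=\nu(a)$, so $b$ lies in $I^\circ$ and is regular. Proposition~\ref{alt} applies. If $b$ is special, then $V_0(x'a)$ is zero in the symplectic case. In the orthogonal case it is anisotropic, whereas $U(x')$ is totally singular. So the last assertion holds.

Otherwise let $s\ge2$, and write $x=ry$ with $r=r_{u,d}$ as in Lemma~\ref{factor}. By Lemma~\ref{exist} there is a special element $c$, coprime to $a$ and $b$, with $\nu(c)=\nu(y)\nu(a)$. Apply the induction hypothesis to $y,a,c$. After conjugating $x,r,y$ simultaneously and replacing $c$ by a conjugate, we have
$$ya=c,\qquad U(y)\cap V_0(c)=0.$$

By Proposition~\ref{join} there is $r_1=r_{u_1,d}$ of rank $1$ with $b_1:=r_1c\in b^{I^\circ}$. By Lemma~\ref{components}, $u_1$ has non-zero components in $E$ and $E'$. Put $Z_0=V_0(b_1)$ if $b$ is special, and $Z_0=0$ otherwise. In the first case $b_1$ is coprime to $c=r_1^{-1}b_1$, so the same lemma gives $U(r_1)\cap Z_0=0$. Let $Z=U(r_1)\oplus Z_0$, which has dimension at most $3$.

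The dimension $k$ of $U(y)$ is $2s-2$ in the linear case and $s-1$ otherwise, so $m\ge2k+6$ in all cases. Lemma~\ref{kloos} provides $\tau\in T(c)$ with
$$\form{\tau u_1}w=\form uw\ \text{ for all }w\in U(y),\qquad \tau Z\cap U(y)=0.$$
By Lemma~\ref{witt}, $x':=\tau r_1\tau^{-1}y$ is conjugate to $x$. As $\tau$ commutes with $c$,
$$x'a=\tau r_1\tau^{-1}c=\tau b_1\tau^{-1}\in b^{I^\circ}.$$
Finally, $U(x')=U(y)\oplus\tau U(r_1)$ meets $\tau Z_0$ trivially, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The largest eigenspace of $x$ has dimension greater than $n/2$, so its eigenvalue $\lambda$ defines a scalar in $I$. Apply Proposition~\ref{induct} to $x_1=\lambda^{-1}x$, $a=g^{-1}$ and $b=\lambda^{-1}h$. In the orthogonal case $x_1$ fixes a non-singular vector, so it commutes with a reflection. Thus $x_1^I=x_1^{I^\circ}$ in all cases. We conclude that $x\in h^{I^\circ}g^{I^\circ}=g^Gh^G$.
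\end{proof}

\section{Fixed points on flag varieties}

In this section $\bG$ is the algebraic group $\SL_n$, $\Sp_n$ or $\SO_n$ over $\overline\FF_q$, with $n$ as in \eqref{list}. If $\supp(x)\ge2$, then
\begin{equation}\label{dimclass}
\dim x^{\bG}>2\rk\bG.
\end{equation}
Indeed, the standard centralizer formulas (see \cite{LSe}) bound $\dim x^\bG$ below by $2n$, $2n-4$ and $2n-6$ in the three cases.

\begin{prop}\label{fix}
Let $\bP=\bL\bU$ be a parabolic subgroup with $k:=\dim Z(\bL)\ge1$. If $\supp(x)\ge2$, then the fixed locus of $x$ on $\bG/\bP$ has codimension at least $k+1$.
\end{prop}

\begin{proof}
(a) The codimension is $\dim x^\bG-\dim(x^\bG\cap\bP)$. The image of $x^\bG\cap\bP$ in $\bL$ is a finite union of classes $v^\bL$. By \cite[Proposition 1.2(a)]{Lu},
$$\dim(x^\bG\cap v\bU)\le\tfrac12(\dim x^\bG-\dim v^\bL).$$
So it is enough to prove that $\dim x^\bG-\dim v^\bL>2k$ for each such $v$. If $v\in Z(\bL)$, this is \eqref{dimclass}. Assume that $v\notin Z(\bL)$.

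Let $\rho$ be the smaller of the ranks of $\mathrm{Ad}(v)-1$ on the Lie algebras of $\bU$ and of its opposite $\bU^-$. Considering the open cell $\bU^-\bL\bU$ gives $\dim v^\bG-\dim v^\bL\ge2\rho$. Also $v$ lies in the closure of $x^\bG$, so $\dim x^\bG\ge\dim v^\bG$, strictly if $\supp(v)=1$. Thus it suffices to show that $\rho\ge k$, with equality only if $\supp(v)=1$.

(b) Write $v=(v_0,\dots,v_k)$, acting on blocks $V_0,\dots,V_k$ of dimensions $n_0,\dots,n_k$. For $\Sp$ and $\SO$ we have $\bL=\mathrm{Cl}(V_0)\times\prod_{i\ge1}\GL(V_i)$, where $n_0$ may be $0$, and $n_0\ne2$ for $\SO$. Filter $V_j$ by a $v_j$-stable flag. This shows that the rank of $v-1$ on $V_i\otimes V_j$ or $V_i\otimes V_j^*$ is at least a sum of $n_j$ terms $\rk(v_i-\mu)$, with $\mu^{\pm1}$ running over the eigenvalues of $v_j$. In particular it is at least $n_j\supp(v_i)$. The following estimates apply equally to $\bU$ and $\bU^-$.

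\underline{Case 1}: $\bG=\SL_n$. We may number the blocks so that $v_0$ is not scalar. The spaces $V_0\otimes V_j^*$ give $\rho\ge k$. If equality holds, each $v_j$ with $j\ge1$ is a scalar $\lambda_j$ with $\rk(v_0-\lambda_j)=1$. The spaces $V_i\otimes V_j^*$ then contribute nothing, so all $\lambda_j$ are equal and $\supp(v)=1$.

\underline{Case 2}: $\bG\ne\SL_n$, and $v_i$ is not scalar for some $i\ge1$. Tensor products of $V_i$ with the other blocks and their duals contribute at least $n-2n_i$. Let $w\in V_i$ not be an eigenvector. The map $w'\mapsto v_iw\wedge v_iw'-w\wedge w'$ has kernel inside the span of $w$ and $v_iw$. So for $\SO$ the summand $\Lambda^2V_i$ contributes at least $n_i-2$. For $\Sp$ the corresponding summand is dual to a symmetric square, and the same argument with the symmetric product gives $n_i-1$. Since $n_i\le\lfloor n/2\rfloor-k+1$, we get
$$\rho\ge\lceil n/2\rceil+k-3\ \text{ for }\SO,\qquad \rho\ge n/2+k-2\ \text{ for }\Sp.$$
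In both cases $\rho>k$.

\underline{Case 3}: $\bG\ne\SL_n$, and $v_i=\lambda_i$ is scalar for all $i\ge1$. Then $v_0$ is not scalar, and the spaces $V_i\otimes V_0$ give $\rho\ge k$. Suppose that equality holds, so $\rk(v_0-\lambda_i)=1$ for all $i$. If $n_0\ge3$, the $\lambda_i$ all equal the same sign. If $n_0=2$, then $\bG=\Sp_n$, and the symmetric squares force $\lambda_i=\pm1$; these signs again coincide because $\det v_0=1$. Either way $\supp(v)=1$.
\end{proof}

\section{Applications to products of classes}

\subsection{Large dimension}

\begin{thm}\label{largen}
There is an $n_0$ such that the conclusion of Theorem~\ref{main1} holds for all $n\ge n_0$ and all $q$.
\end{thm}

\begin{proof}
Let $n\ge60$. By Theorem~\ref{main3} we may assume that $\supp(x)\ge n/5$. Put $S=[G,G]$, which has index at most $2$. We use three known results.
\begin{itemize}
\item There is an absolute $0<\sigma\le1$ with $\abs{\psi(x)}/\psi(1)\le\psi(1)^{-\sigma\supp(x)/n}$ for all $\psi\in\Irr(S)$ \cite[Theorem 5.5]{LT1}.
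\item For each $\alpha>0$ there is $\delta>0$ such that $\abs{C_G(g)}\le\abs G^\delta$ implies $\abs{\chi(g)}\le\chi(1)^\alpha$ for all $\chi\in\Irr(G)$ \cite[Theorem 1.3]{GLT}.
\item For fixed $\beta>0$, the sum $\sum_{1\ne\psi\in\Irr(S)}\psi(1)^{-\beta}$ tends to $0$ as $n\to\infty$, uniformly in $q$ \cite[Theorem 1.2]{LSh}.
\end{itemize}
The centralizers of $g$ and $h$ have order at most $2(q+1)^n$. So for large $n$ the second result applies to both, with $\alpha=\sigma/20$.

A non-linear $\chi\in\Irr(G)$ lies over some $\psi\ne1$ with $\chi(1)\le2\psi(1)$, and each $\psi$ lies under at most two such $\chi$. Hence
$$\sum_{\chi(1)>1}\frac{\abs{\chi(g)\chi(h)\chi(x)}}{\chi(1)}\le4\sum_{1\ne\psi\in\Irr(S)}\psi(1)^{-\sigma/10}<1$$
for large $n$. Each linear character contributes $1$ to the sum in \eqref{frob}, so that sum is non-zero.
\end{proof}

\subsection{Bounded dimension}

\begin{thm}\label{largeq}
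For each $n$ there is a $q_0(n)$ such that the conclusion of Theorem~\ref{main1} holds for all $q\ge q_0(n)$.
\end{thm}

\begin{proof}
(a) Now let $\bG$ be the simply connected group $\SL_n$, $\Sp_n$ or $\mathrm{Spin}_n$, with Frobenius endomorphism $F$ such that $\bG^F$ maps onto $[G,G]$. Lift $x$ to $\bG^F$ and $g,h$ to $\bG$, keeping the same names. Since $gh\in[G,G]$, there is a central $z$ with $z^2=1$, $F(g)=zg$ and $F(h)=zh$. So the variety
$$Y=\{(y_1,y_2)\in\bG^2\mid g^{y_1}h^{y_2}=x\}$$
is $F$-stable, and it suffices to find a point of $Y^F$.

We will show that $Y$ has just one irreducible component of maximal dimension. That component is then $F$-stable. The number and degrees of the equations of $Y$, and hence the degree of this component, are bounded in terms of $n$. The Lang--Weil estimate \cite{LW} then gives an $\FF_q$-point for $q\ge q_0(n)$.

Fix $q,g,h,x$, and let $q_1=q^j$ with $j$ sufficiently divisible. Then all components of $Y$ are defined over $\FF_{q_1}$, the group $H=\bG(\FF_{q_1})$ is split, and $g,h$ are $H$-conjugate to elements of a split maximal torus $T\le H$. By \eqref{frob} for $H$ and the Lang--Weil estimate, it is enough to prove that
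\begin{equation}\label{goal}
\sum_{1\ne\chi\in\Irr(H)}\frac{\abs{\chi(g)\chi(h)\chi(x)}}{\chi(1)}\longrightarrow0\qquad\text{as }j\to\infty.
\end{equation}
Implied constants below are independent of $j$.

(b) Let $W$ be the Weyl group, and $TN$ a Borel subgroup of $H$. We may take $g\in T$. As $g$ is regular, every element of $gN$ is conjugate to $g$. So $\chi(g)$ is the trace of $g$ on the $N$-fixed vectors. Thus $\chi(g)=0$ unless $\chi$ occurs in a Harish-Chandra induced character $R_T^H(\theta)$. The Mackey formula shows that $R_T^H(\theta)$ has inner product $\abs{W_\theta}$ with itself, where $W_\theta$ is the stabilizer of $\theta$, and that at most $\abs W$ characters $\theta$ give $\chi$. Hence $\abs{\chi(g)}\le\abs W^2$, and likewise for $h$.

(c) Fix a subgroup $W'\le W$, and let $k$ be the dimension of its fixed space in the reflection representation. The coinvariants of $W'$ on the cocharacter lattice have rank $k$, so $O(q_1^k)$ characters $\theta$ have $W_\theta=W'$. They account for $O(q_1^k)$ characters $\chi$.

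If $k=0$, Gluck's bound \cite{Gl} gives $\abs{\chi(x)}/\chi(1)=O(q_1^{-1/2})$ for $\chi\ne1$, because $x$ is not central.

If $k\ge1$, the pointwise stabilizer of the fixed space of $W'$ is the Weyl group of a split Levi subgroup $\bL$ with $\dim Z(\bL)=k$. Put $L=\bL(\FF_{q_1})$. This Weyl group contains $W_\theta$, so $R_T^L(\theta)$ and $R_T^H(\theta)$ have the same norm. Therefore $R_L^H$ takes the irreducible constituents of $R_T^L(\theta)$ to irreducible characters. So $\chi$ is induced from a parabolic subgroup with Levi factor $L$. Consequently $\abs{\chi(x)}/\chi(1)$ is at most the proportion of points of $(\bG/\bP)(\FF_{q_1})$ fixed by $x$. By Proposition~\ref{fix} this is $O(q_1^{-k-1})$.

Summing over $W'$, we find that the sum in \eqref{goal} is $O(q_1^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Only finitely many groups have $n<n_0$ and $q<q_0(n)$. All others are covered by Theorems~\ref{largen} and~\ref{largeq}.
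\end{proof}

\subsection{Elements of support one}

\begin{proof}[Proof of Theorem~\ref{main2}]
Central elements are trivial to decide, so by Theorem~\ref{main1} we may assume that $\supp(x)=1$. Write $x=\lambda r$, where $\lambda\in I$ is scalar and $r=r_{u_0,d}$ has rank $1$. Note that $r^I=r^{I^\circ}$. Put $a=g^{-1}$ and $b=\lambda^{-1}h$, so that $\nu(b)=\nu(r)\nu(a)$. If $P_a\ne P_b$, then Proposition~\ref{join} and Lemma~\ref{witt} give $x\in g^Gh^G$.

Suppose that $P_a=P_b$. Then $\det r=1$. This excludes the orthogonal groups for odd $q$, and for even $q$ they have no elements of support $1$. So $r$ is a transvection, $\lambda\in Z(G)$, and $h$ is conjugate to $\lambda g^{-1}$. Conversely, these conditions imply $P_a=P_b$.

As $P_a$ is squarefree, $x\in g^Gh^G$ if and only if $P_{r_{u,d}a}=P_a$ for some $r_{u,d}$ of rank $1$. In the unitary and symplectic cases, \eqref{det} shows that this means $\form{a^iu}u=0$ for all $i\ge1$, and hence for all $i$. Such a vector $u\ne0$ exists precisely when $a$ stabilizes a non-zero totally isotropic subspace, and $(u,d)$ is then admissible. In the linear case the condition is $u_-(a^iu_+)=0$ for all $i$, with $u_\pm\ne0$, which can be met precisely when $a$ is reducible. In each case the condition says that $g$ lies in a proper parabolic subgroup.
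\end{proof}

\end{document}
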